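\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of the Statistical Query Lower Bound for\\ List-Decodable Linear Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In list-decodable linear regression, an $\alpha$-fraction of the examples $(x,y)\in\R^d\times\R$ follow a Gaussian linear model, the rest are arbitrary, and one seeks a short list of vectors that includes an approximation of the regressor. Diakonikolas, Kane, Pensia, Pittas, and Stewart proved that this task has Statistical Query (SQ) complexity $\sigma\, d^{\Omega(1/\sqrt{\alpha})}$, where $\sigma$ is the noise level. We give a short, self-contained proof of their theorem. The outliers are defined by one formula in terms of an Auerbach basis of the low-degree polynomials, which is obtained by maximizing a determinant. The same argument yields the stronger bound $d^{\Omega(1/\alpha)}$, with no dependence on $\sigma$.
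\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

When most of a dataset is corrupted, no single estimate can be reliable, because the outliers may imitate the clean data under other parameter values. List-decodable learning~\cite{BBV08,CSV17} therefore allows several answers and asks that one of them be accurate. This paper concerns the following instance of that framework.

\begin{definition}[List-Decodable Linear Regression]\label{def:ldr}
Let $\alpha\in(0,1/2)$ and $\sigma>0$. For $\beta\in\R^d$, write $D_\beta$ for the law of $(x,\beta^Tx+\eta)$, where $x\sim\cN(0,I_d)$ and $\eta\sim\cN(0,\sigma^2)$ are independent. A \emph{$(1-\alpha)$-corrupted version} of $D_\beta$ is a mixture $\alpha D_\beta+(1-\alpha)N$ with an arbitrary outlier distribution $N$. An algorithm has \emph{error} $\Delta$ if, given access to any such mixture, with probability at least $1/2$ it outputs a list containing a vector within $\ell_2$-distance $\Delta$ of $\beta$.
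\end{definition}

The algorithms of~\cite{KKK19,RY20} for this problem use $d^{\mathrm{poly}(1/\alpha)}$ samples and time, although $\mathrm{poly}(d/\alpha)$ samples are enough for an inefficient estimator~\cite{DKPPS21}. The main evidence that this gap is inherent comes from the Statistical Query (SQ) model~\cite{Kea98}, where samples are replaced by the following oracle.

\begin{definition}[STAT Oracle]
For a distribution $E$ on $\R^{d+1}$ and a \emph{tolerance} $\tau>0$, the oracle $\mathrm{STAT}(\tau)$ takes a measurable function $\psi:\R^{d+1}\to[-1,1]$ and returns an arbitrary number within $\tau$ of $\E_E[\psi]$. An SQ algorithm may be randomized and adaptive, and must succeed against every such oracle.
\end{definition}

Diakonikolas, Kane, Pensia, Pittas, and Stewart~\cite[Theorems 1.5 and 3.1]{DKPPS21} showed that SQ algorithms need tolerance $d^{-\Omega(1/\sqrt\alpha)}/\sigma$, unless the number of queries or the list size is $2^{d^{\Omega(1)}}$. Their hard instance rests on duality for the truncated moment problem, Carath\'eodory's theorem, hypercontractivity, and Krasikov's pointwise estimate for Hermite polynomials. This leads us to ask:
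\begin{center}
\emph{Is there an elementary reason why a majority of outliers can hide a regressor?}
\end{center}

\subsection{Our Results}

We show that the reason is a dimension count. Hiding the inliers from a $k$-dimensional space of test functions takes a total mass of at most $k$ times their own. This gives the following result; Theorem~\ref{thm:main} is the version with all parameters explicit.

\begin{theorem}[SQ Lower Bound]\label{thm:informal}
Let $\alpha\in(0,1/2)$ and $\sigma\in(0,1/2]$, and let $d$ be sufficiently large in terms of $\alpha$. Every SQ algorithm for list-decodable linear regression that has error $1/4$ whenever $\|\beta\|_2\le1$ must
\begin{itemize}[itemsep=0pt]
\item ask a query of tolerance $d^{-\Omega(1/\alpha)}$,
\item ask $2^{\Omega(\sqrt d)}$ queries, or
\item output a list of $2^{\Omega(d)}$ vectors.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} implies the main theorem of~\cite{DKPPS21} over its whole parameter range; see Table~\ref{tab:comparison} and Remark~\ref{rem:comparison}. The proof needs none of the four tools listed above, and it invokes no general SQ lower bound. Its only background is the Hermite expansion and the density of a coordinate of a random unit vector.

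\begin{table}[ht]
\centering
\begin{tabular}{@{}lllll@{}}
\toprule
Result & Range of $k$ & Tolerance & Queries & List size\\
\midrule
\cite[Theorem 3.1]{DKPPS21} & $k=O(1/\sqrt\alpha)$ & $e^{O(k)}\eps^{k/2}/\sigma$ & $2^{\Omega(d^c)}\eps^{k}$ & $2^{\Omega(d^c)}$\\
Theorem~\ref{thm:main} & $k\le1/\alpha$ & $3\eps^{k/2}$ & $e^{d^{2c}/8}\eps^{k/2}/8$ & $e^{d/8}/12$\\
\bottomrule
\end{tabular}
\caption{The two lower bounds when $k-1$ moments are matched. Here $c\in(0,1/2)$ and $\eps=d^{c-1/2}$.}
\label{tab:comparison}
\end{table}

\subsection{Overview of Techniques}

We keep the strategy of~\cite{DKS17,DKS19,DKPPS21}. The regressor points in a hidden direction $v$, and the outliers are chosen so that, conditionally on the label $y$, the projection $z=v^Tx$ has the low-degree moments of $\cN(0,1)$. The difficulty lies in finding such outliers. In~\cite{DKPPS21}, the distribution of the labels is fixed first. A separate moment problem must then be shown to be feasible for each $y$, which calls for pointwise estimates on polynomials.

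We choose the distribution of the labels last. Let $M(z,y)$ be the density of the inliers relative to the standard Gaussian. Suppose that, for each $y$, a function $K(\cdot,y)$ has the same moments of degree less than $k$ as $M(\cdot,y)$. We allow $K$ to be negative. Then
\[
\underbrace{\alpha M(z,y)}_{\text{inliers}}\;+\;\underbrace{r(y)-\alpha K(z,y)}_{\text{outliers}}
\]
has Gaussian conditional moments of degree less than $k$, whatever the label density $r$ is. We only need the outlier term to be non-negative, and a suitable $r$ exists as soon as the \emph{average} over $y$ of $\sup_z|K(z,y)|$ is at most $1/\alpha$.

To build $K$, we use a basis $p_1,\dots,p_k$ of the polynomials of degree less than $k$ that is biorthogonal to its own signs $\sgn p_1,\dots,\sgn p_k$. Biorthogonality tells us which linear combination of these signs has the correct moments. Each of the $k$ coefficients has average absolute value at most $1$, so any $k\le1/\alpha$ works. For example, $k=2$ gives $K=1+Cy\sgn z$ with $C>0$, and the outliers favor points where $y$ and $z$ have opposite signs.

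Given $y$, the outliers automatically have bounded density relative to the Gaussian, so there is no need to smooth them or to control their support. One application of Cauchy--Schwarz then shows that any fixed query is uninformative for all but exponentially few directions $v$.

\subsection{Preliminaries}

\paragraph{Notation}
The capital letters $X\sim\cN(0,I_d)$ and $Y,Z\sim\cN(0,1)$ always denote \emph{independent} Gaussians, and $\phi$ is the density of $\cN(0,1)$. The \emph{relative density} of a distribution on $\R^d\times\R$ is its density with respect to the law of $(X,Y)$. The unit sphere $\cS^{d-1}$ carries the uniform probability measure. We write $\cP_k$ for the $k$-dimensional space of real univariate polynomials of degree less than $k$.

\paragraph{Hermite Analysis}
The normalized Hermite polynomials $h_0=1,h_1,h_2,\dots$ have $\deg h_j=j$ and form an orthonormal basis of $L^2(\cN(0,1))$. They satisfy $\E[h_j(ty+\sqrt{1-t^2}Z)]=t^jh_j(y)$ for $|t|\le1$ (see, e.g.,~\cite[Chapter 11]{OD14}). Hence, for $g\in L^2(\cN(0,1))$ and $u,v\in\cS^{d-1}$,
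\begin{equation}\label{eq:hermite}
\E[g(u^TX)\,g(v^TX)]=\sum_{j\ge0}(u^Tv)^j\,\E[g(Z)h_j(Z)]^2 .
\end{equation}

\paragraph{Random Directions}
We use the near-orthogonality of random vectors in the following form.

\begin{fact}\label{fact:sphere}
Let $d\ge10$, $\theta\in(0,1)$, and $T=u^Tv$, where $u\in\cS^{d-1}$ is fixed and $v\in\cS^{d-1}$ is uniform. Then
\[
\Pr[|T|>\theta]\le\E\left[\frac{\mathbf 1(|T|>\theta)}{1-|T|}\right]\le3e^{-d\theta^2/4}.
\]
\end{fact}

\begin{proof}
The density of $T$ is $c_d(1-t^2)^{(d-3)/2}$, where $c_d=\frac{\Gamma(d/2)}{\sqrt\pi\,\Gamma((d-1)/2)}\le\sqrt{d/(2\pi)}$ by log-convexity of $\Gamma$. Since $1/(1-|t|)\le2/(1-t^2)$ and $(1-t^2)^{(d-5)/2}\le e^{-dt^2/4}$, the expectation is at most
\[
4c_d\int_\theta^\infty e^{-dt^2/4}\,\mathrm dt\le4c_d\sqrt{\pi/d}\;e^{-d\theta^2/4}\le3e^{-d\theta^2/4}.\qedhere
\]
\end{proof}

\subsection{Prior and Related Work}

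The closest work is~\cite{DKPPS21}, and we know of no other proof of its main theorem. That paper also contains information-theoretic bounds and consequences for hypothesis testing and low-degree tests, which we do not revisit. Moment matching in a hidden direction goes back to~\cite{DKS17}, and its version conditional on the label to~\cite{DKS19}.

Bounded functions with prescribed Gaussian moments have been used in SQ lower bounds before, for example in~\cite{DKPZ21}. Closest to our use is~\cite[Proposition 4.11]{DGKPX26}, which concerns regression with a minority of corrupted responses. There, bounded functions with the low-degree moments of the individual Hermite polynomials are obtained from LP duality and analytic estimates. Changing to an Auerbach basis is what frees us from such estimates. These bases, and their construction by maximizing a determinant, are classical; they are due to Auerbach, with proofs published by Day~\cite{Day47} and Taylor~\cite{Tay47}. Our contribution is the outlier distribution built from them.

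The passage from matched moments to SQ hardness follows known ideas, and we include it in full. The averaging argument is that of~\cite{FGRVX17}, with a prior over instances as in~\cite{BBHLS21}. Bounding the correlation term by term by a geometric series is taken from the analysis of single-index models in~\cite{DPLB24}. SQ lower bounds for a random hidden direction that require no $\chi^2$ bound appear in~\cite{DKRS23,DIKR25}.

\section{Main Result: Proof of Theorem~\ref{thm:informal}}\label{sec:main}

As in~\cite{DKPPS21}, we take $\beta=\rho v$ with $v\in\cS^{d-1}$ and $\rho^2+\sigma^2=1$, and we abbreviate $D_{\rho v}$ to $D_v$.

\begin{theorem}[SQ Lower Bound]\label{thm:main}
Let $c\in(0,1/2)$, $\alpha\in(0,1/2)$, $\rho\in(0,1)$, and $\sigma^2=1-\rho^2$. Let $d\ge4^{1/(1/2-c)}$ and $1\le k\le1/\alpha$ be integers. Every SQ algorithm that has error $\rho/2$ on all $(1-\alpha)$-corrupted versions of $D_v$, $v\in\cS^{d-1}$, must in the worst case
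\begin{itemize}[itemsep=0pt]
\item ask a query of tolerance less than $3d^{-k(1/4-c/2)}$,
\item ask at least $\frac18e^{d^{2c}/8}\,d^{-k(1/4-c/2)}$ queries, or
\item output a list of at least $\frac1{12}e^{d/8}$ vectors.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:informal} is the case $c=1/4$, $k=\lfloor1/\alpha\rfloor$. Indeed, $\sigma\le1/2$ gives $\rho/2\ge1/4$, and the bound on the number of queries is at least $\frac18e^{\sqrt d/16}$ once $\sqrt d\ge(2/\alpha)\ln d$.

We will construct a reference distribution $R$, whose relative density $r(y)>0$ depends only on the label, and a function $f:\R^2\to\R$. Write
\[
F_v(x,y)=f(v^Tx,y),\qquad \widehat f_j(y)=\E[f(Z,y)h_j(Z)],\qquad a_j=\E\big[r(Y)\widehat f_j(Y)^2\big].
\]
The construction will have three properties:
\begin{enumerate}[label=(\Roman*),itemsep=0pt]
\item For each $v$, the function $1+F_v$ is the density with respect to $R$ of a $(1-\alpha)$-corrupted version $E_v$ of $D_v$.\label{p:valid}
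\item $a_j=0$ for all $j<k$.\label{p:match}
\item $F_v\in L^2(R)$, and $a_j\le3$ for all $j$.\label{p:bound}
\end{enumerate}

We start with the inliers. By Definition~\ref{def:ldr}, the relative density of $D_v$ is $M(v^Tx,y)$, where
\[
M(z,y)=\frac{\phi((y-\rho z)/\sigma)}{\sigma\,\phi(y)} .
\]
For fixed $z$, the function $M(z,\cdot)\phi$ is the density of $\cN(\rho z,\sigma^2)$. For fixed $y$, since $\rho^2+\sigma^2=1$, the function $M(\cdot,y)\phi$ is the density of $\cN(\rho y,\sigma^2)$. Therefore
\begin{equation}\label{eq:M}
\E[M(z,Y)]=1,\qquad \E[M(Z,y)h_j(Z)]=\rho^jh_j(y).
\end{equation}
Parseval's identity, applied to the bounded function $M(\cdot,y)$, then gives $\E[M(Z,Y)^2]=\sum_j\rho^{2j}<\infty$.

The outliers come from the following form of Auerbach's lemma, whose short proof is in Section~\ref{sec:auerbach}.

\begin{lemma}\label{lem:auerbach}
The space $\cP_k$ has a basis $p_1,\dots,p_k$ with $\E[p_i(Z)\sgn p_j(Z)]=\mathbf 1(i=j)$ for all $i,j$. In particular, $\E|p_i(Z)|=1$.
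\end{lemma}

With this basis, we set
\begin{equation}\label{eq:K}
q_i(y)=\E[M(Z,y)p_i(Z)],\qquad K(z,y)=\sum_{i=1}^kq_i(y)\sgn p_i(z),\qquad w(y)=\sum_{i=1}^k|q_i(y)| .
\end{equation}

\begin{lemma}\label{lem:construction}
If $k\le1/\alpha$, then $r=w/\E[w(Y)]$ and $f=\alpha(M-K)/r$ satisfy Properties~\ref{p:valid}--\ref{p:bound}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:auerbach}, $\E[K(Z,y)p_i(Z)]=q_i(y)$ for each $i$. The $p_i$ span $\cP_k$, so
\begin{equation}\label{eq:match}
\E[K(Z,y)p(Z)]=\E[M(Z,y)p(Z)]\qquad\text{for all }p\in\cP_k,\ y\in\R .
\end{equation}
Taking $p=1$ gives $\E[K(Z,y)]=1$. Since $|K|\le w$, it follows that $w\ge1$. Next, \eqref{eq:M} gives
\[
\E|q_i(Y)|\le\E\big[M(Z,Y)\,|p_i(Z)|\big]=\E|p_i(Z)|=1,
\]
so $\E[w(Y)]\le k\le1/\alpha$. Thus $r$ is well defined, $\E[r(Y)]=1$, and
\begin{equation}\label{eq:dominate}
r(y)\ge\alpha w(y)\ge\alpha\max\{1,|K(z,y)|\}\qquad\text{for all }z,y\in\R .
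\end{equation}

For Property~\ref{p:valid}, let $N_v$ have relative density
\[
\frac{r(y)-\alpha K(v^Tx,y)}{1-\alpha}.
\]
This function is non-negative by~\eqref{eq:dominate}, and it has mean $1$ because $r$ and $K$ do. So $N_v$ is a distribution. The mixture $E_v=\alpha D_v+(1-\alpha)N_v$ has relative density $r+\alpha(M-K)=r(1+f)$, evaluated at $(v^Tx,y)$, as required.

Property~\ref{p:match} is~\eqref{eq:match} with $p=h_j$.

For Property~\ref{p:bound}, we use $\alpha|K|/r\le1$, together with~\eqref{eq:M} and $\E|h_j(Z)|\le1$, to get
\[
|f|\le\alpha M/r+1,\qquad|\widehat f_j|\le\alpha|h_j|/r+1 .
\]
Squaring and using $r\ge\alpha$ yields $rf^2\le2\alpha M^2+2r$ and $r\widehat f_j^{\,2}\le2\alpha h_j^2+2r$. The first bound has finite Gaussian expectation, and the second has expectation $2\alpha+2\le3$.
\end{proof}

It remains to deduce the lower bound from the three properties.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
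Put $\eps=d^{c-1/2}$ and $\tau=3\eps^{k/2}$. The assumption on $d$ gives $\eps\le1/4$ and $d\ge16$.

\medskip\noindent\textbf{Correlations.}
Apply~\eqref{eq:hermite} to $f(\cdot,y)$ and average over the label under $R$. We may exchange the sum and the average because $\sum_ja_j=\E_R[F_v^2]<\infty$. By Properties~\ref{p:match} and~\ref{p:bound}, for $u\ne\pm v$,
\begin{equation}\label{eq:corr}
\big|\E_R[F_uF_v]\big|=\Big|\sum_{j\ge k}a_j(u^Tv)^j\Big|\le\frac{3|u^Tv|^k}{1-|u^Tv|}.
\end{equation}

\medskip\noindent\textbf{One query.}
Fix a query $\psi$. By Property~\ref{p:valid}, $\E_{E_v}[\psi]-\E_R[\psi]=\E_R[\psi F_v]$. Say that $\psi$ \emph{detects} $v$ if this difference exceeds $\tau$ in absolute value, and let $\delta$ be the measure of the set of detected directions. Let $s(v)$ be the sign of the difference if $v$ is detected, and $0$ otherwise. For independent uniform $u,v\in\cS^{d-1}$, Fubini's theorem, Cauchy--Schwarz, and $|\psi|\le1$ give
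\[
(\tau\delta)^2\le\Big(\E_R\big[\psi\cdot\E_v[s(v)F_v]\big]\Big)^2\le\E_R\Big[\big(\E_v[s(v)F_v]\big)^2\Big]=\E_{u,v}\big[s(u)s(v)\E_R[F_uF_v]\big].
\]
The product $s(u)s(v)$ is nonzero with probability $\delta^2$, so by~\eqref{eq:corr} the pairs with $|u^Tv|\le\eps$ contribute at most $4\eps^k\delta^2$. By~\eqref{eq:corr} and Fact~\ref{fact:sphere}, the other pairs contribute at most $9e^{-d\eps^2/4}$. Hence $9\eps^k\delta^2\le4\eps^k\delta^2+9e^{-d\eps^2/4}$, and so
\begin{equation}\label{eq:delta}
\delta\le2\eps^{-k/2}e^{-d\eps^2/8}.
\end{equation}

\medskip\noindent\textbf{One candidate.}
Fix $b\in\R^d$. If $\|b-\rho v\|_2\le\rho/2$, then $b\ne0$ and $v$ lies within distance $1/2$ of the line spanned by $b$, so $|v^Tb|/\|b\|_2\ge\sqrt3/2$. By Fact~\ref{fact:sphere} with $\theta=1/\sqrt2$, these directions $v$ have measure at most $3e^{-d/8}$.

\medskip\noindent\textbf{The whole algorithm.}
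Suppose that the algorithm asks at most $Q$ queries, all of tolerance at least $\tau$, and outputs at most $L$ vectors. By aborting when necessary, we may assume that it obeys these limits for every sequence of answers. Draw $v$ uniformly and run the algorithm on $E_v$ with the following valid oracle: answer $\E_{E_v}[\psi]$ if $\psi$ detects $v$, and $\E_R[\psi]$ otherwise.

Fix the internal randomness of the algorithm, and consider the reference run in which every query $\psi$ is answered by $\E_R[\psi]$. Its queries and its list $\cL_0$ do not depend on $v$. If none of these queries detects $v$, the actual run coincides with the reference run. Success therefore requires that one of these queries detects $v$, or that some member of $\cL_0$ is within $\rho/2$ of $\rho v$. A union bound, averaged over the internal randomness, gives
\[
\frac12\le\Pr[\text{success}]\le2Q\,\eps^{-k/2}e^{-d\eps^2/8}+3L\,e^{-d/8}.
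\]
One of the two terms is at least $1/4$. Since $d\eps^2=d^{2c}$ and $\eps^{k/2}=d^{-k(1/4-c/2)}$, the theorem follows.
\end{proof}

We close the section by comparing parameters and by noting how far moment matching can go.

\begin{remark}[Comparison to the Original Bound]\label{rem:comparison}
Theorem 3.1 of~\cite{DKPPS21} concerns the same model and the same error $\rho/2$. It assumes $d=2^{\Omega(1/(1/2-c))}$ and an integer $1\le m\le c_1/\sqrt\alpha$, for a sufficiently small constant $c_1$. Its three alternatives are tolerance $\Omega(d)^{-(2m+1)(1/4-c/2)}e^{O(m)}/\sigma$, at least $2^{\Omega(d^c)}d^{-(2m+1)(1/2-c)}$ queries, or list size $2^{\Omega(d^c)}$.

To recover it, take $k=2m+1$. This is allowed for $c_1\le1/2$, because then $k\le3m^2\le1/\alpha$. The tolerance bound follows from $3\le e^{2m}/\sigma$. As $k\ge3$, we have $\eps^{k/2}\le1/8$, so our bound on the number of queries is at least $e^{d^c/8}\eps^k=2^{\Omega(d^c)}d^{-(2m+1)(1/2-c)}$. Our bound on the list size is $2^{\Omega(d)}$.
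\end{remark}

\begin{remark}[Number of Matched Moments]
For $\sigma\le\alpha$, no choice of outliers matches more than $O(1/\alpha)$ conditional moments. Let $n=\lfloor2/\alpha\rfloor$, and suppose that $z=v^Tx$ given $y$ matches $2n$ moments of $\cN(0,1)$ under some $(1-\alpha)$-corrupted version $E$ of $D_v$. Set
\[
S(y)=\sum_{j=0}^n\rho^{2j}h_j(y)^2,\qquad P(z,y)=S(y)^{-1/2}\sum_{j=0}^n\rho^jh_j(y)h_j(z).
\]
Then $\E_E[P^2]=1$, while $\E_{D_v}[P\mid y]=\sqrt{S(y)}$ by~\eqref{eq:M}. Jensen's and Bernoulli's inequalities now give the contradiction
\[
1\ge\alpha\E_{D_v}[P^2]\ge\alpha\sum_{j=0}^n(1-\sigma^2)^j\ge\alpha(n+1)(1-n\sigma^2/2)>2(1-\alpha)>1 .
\]
\end{remark}

\section{Auerbach Bases for Moment Matching: Proof of Lemma~\ref{lem:auerbach}}\label{sec:auerbach}

We specialize the classical determinant argument~\cite{Day47,Tay47} to the norm $\|p\|_1=\E|p(Z)|$ on $\cP_k$.

\begin{proof}[Proof of Lemma~\ref{lem:auerbach}]
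Among all $p_1,\dots,p_k\in\cP_k$ of norm $1$, choose a tuple whose $k\times k$ coefficient matrix has the largest determinant in absolute value. The maximum exists by compactness, and the normalized monomials show that it is positive. So the $p_i$ form a basis, and $\E[p_j(Z)\sgn p_j(Z)]=\|p_j\|_1=1$.

Let $i\ne j$ and $t\in\R$. Replacing $p_j$ by $(p_j+tp_i)/\|p_j+tp_i\|_1$ divides the determinant by $\|p_j+tp_i\|_1$. By maximality, the function $t\mapsto\E|p_j(Z)+tp_i(Z)|$ is therefore minimized at $t=0$. Now $p_j(Z)\ne0$ almost surely, and the difference quotients of the integrand are bounded by $|p_i(Z)|$. By dominated convergence, the derivative at $t=0$ exists and equals $\E[p_i(Z)\sgn p_j(Z)]$. This derivative must vanish.
\end{proof}

\end{document}
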